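\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Nonparametric estimation of locally stationary Hawkes processes without a stability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multivariate Hawkes processes whose baseline and kernel vary smoothly over a time span $T$, without assuming that the local branching ratio stays below one. We determine when this ratio can be estimated. While the process is calm, the minimax rate at distance $\delta$ from criticality is $(\delta/T)^{\alpha/(2\alpha+1)}+T^{-\alpha/(\alpha+1)}$ for H\"older exponent $\alpha\le1$, and one estimator attains it for all $\delta$. During an outbreak, including its subcritical decline, there are exponentially many events, but they determine only the growth rate and the shares of the components. A branching ratio different from one then has no consistent estimator, whatever finite degree of smoothness is assumed. Whether the ratio exceeds one can be tested in every phase, with the optimal separation $T^{-\alpha/(\alpha+1)}$.
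\end{abstract}

\section{Introduction}

The kernel of a Hawkes process defines a branching ratio, the factor by which the number of events grows from one generation of offspring to the next. In the locally stationary model of Mammen \cite{M17}, baseline and kernel depend on time, and the branching ratio becomes a curve. This curve is often the main object of interest. It is the reproduction number of an epidemic \cite{Cori}, and it measures the endogeneity of a financial market \cite{FS,HBB}. In both applications one wants to know what happens near one and above one. The theory in \cite{M17} excludes these values. We remove this restriction and find two phases. In the first, the branching ratio can be estimated, and the optimal rate improves as criticality is approached. The second begins when the process becomes supercritical and lasts until the outbreak has died down. In this phase the ratio cannot be estimated consistently, although there are far more data.

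Nonparametric theory for stationary Hawkes processes is developed in \cite{RBS,HRR,DRR}. Time-dependent baselines are treated in \cite{CH}, over a fixed horizon. Time-dependent kernels are studied by spectral methods in \cite{RSS}, by likelihood methods in \cite{CP,DGL}, and by localized least squares in \cite{M17,MM}. The results on time-dependent kernels all require the branching ratio to stay below a constant smaller than one. For parameters that are constant in time, \cite{JR} gives scaling limits near criticality, and \cite{HMa,HMb} study what can be learned about the branching ratio when the kernel has heavy tails. Time-varying autoregressions with a root close to one are considered in \cite{AL}.

Less is known above criticality. The paper \cite{So} studies transient supercritical episodes. It converts growth rates into branching ratios for exponential kernels and discusses the limitations of this method. In deterministic epidemic models it is classical that the growth rate determines the reproduction number only if the generation interval is known \cite{WL}. This does not settle the statistical question, because the kernel also governs the random fluctuations around the growth curve. We show that these fluctuations cannot be told apart from a vanishingly small smooth variation of the kernel in time. A related limitation, with a different cause, is known for Galton--Watson processes \cite{Lo}.

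Our model is that of \cite{M17}, started without events at time $0$. We observe $N=(N_1,\dots,N_d)^\intercal$ on $(0,T]$ with intensity
\begin{equation}\label{model}
\lambda(t)=\nu\Big(\frac tT\Big)+\int_{t-A}^{t-}\mu\Big(t-s;\frac tT\Big)\dd N(s),
\end{equation}
where $\nu$ is a vector and $\mu$ a $d\times d$ matrix of positive functions. The \emph{branching ratio} $\rho(x)$ is the spectral radius of $\Gamma(x)=\int_0^A\mu(s;x)\dd s$. The \emph{growth rate} $\gamma(x)$ and the vector of \emph{shares} $v(x)$ are defined by
\begin{equation}\label{malthus}
\int_0^Ae^{-\gamma(x)s}\mu(s;x)\dd s\;v(x)=v(x),\qquad v_l(x)>0,\quad\sum_lv_l(x)=1 .
\end{equation}
The two phases are distinguished by
\[
H(x)=\max_{0\le z\le x}\int_z^x\gamma(u)\dd u .
\]
Let $Z(t)$ be the number of events of all types in $(t-A,t]$. We will see that $\log\E Z(xT)=TH(x)+o(T)$. We say that there is an \emph{outbreak} at $x$ if $H(x)>0$. Throughout, $x_0\in(0,1]$ is fixed, $t_0=x_0T$, and $T\to\infty$.

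Section \ref{sec2} defines the estimators, Section \ref{sec3} states the results, and Section \ref{sec4} contains the proofs.

\section{Estimation strategy}\label{sec2}

For a row vector $f$ of $d$ functions on $[0,A]$ put $X_f(t)=\int_{t-A}^{t-}f(t-s)\dd N(s)$. Given a window $I=(t_0-b,t_0]$ and an integer $J$, let the $l$th row of $\hat\mu$ be the function $f$ in a minimizer of
\[
\int_I\{a+X_f(t)\}^2\dd t-2\int_I\{a+X_f(t)\}\dd N_l(t).
\]
The minimum is over $a\in\mathbb R$ and over vectors $f$ of linear splines with $J$ equal cells. If there is no unique minimizer we put $\hat\mu=0$. This is the criterion of \cite{M17} with a one-sided window.

The tuning has to follow the distance to criticality. For H\"older exponent $\alpha$ put
\[
b(\delta)=(\delta T^{2\alpha})^{1/(2\alpha+1)},\qquad b_T=T^{\alpha/(\alpha+1)} .
\]
The window length $b(\delta)$ balances the bias $(b/T)^\alpha$ with the stochastic error $\sqrt{\delta/b}$, and $b(1/b_T)=b_T$. Let $\hat\delta$ be the smallest element of $\{1,\frac12,\frac14,\dots\}$ that is at least $1/(1+Z(t_0))$. We take
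\[
b=b(\hat\delta),\qquad J=\lceil(\hat\delta b)^{1/4}\rceil .
\]
The estimator $\hat\rho$ is the point of $[1-\hat\delta-\hat\delta^2b,\,1]$ closest to the spectral radius of $\hat\Gamma=\int_0^A\hat\mu(s)\dd s$.

To test for supercriticality and to estimate $\gamma$ and $v$ we use
\[
R_T=\frac{1+Z(t_0)}{1+Z(t_0-b_T)},\qquad
\hat\gamma=\frac1A\log\frac{Z(t_0)}{Z(t_0-A)},\qquad
\hat v_l=\frac{N_l(t_0)-N_l(t_0-A)}{Z(t_0)} .
\]
None of these statistics uses data after $t_0$.

\section{Asymptotic analysis}\label{sec3}

Fix $0<\alpha\le1$ and $L\ge4\max\{dA,1/(dA)\}$. Let $\Theta$ be the set of $\theta=(\nu,\mu)$ whose entries satisfy the following conditions for $s\in[0,A]$ and $x,x'\in[0,1]$.
\begin{itemize}
\item[(A1)] $1/L\le\nu_l(x)\le L$ and $1/L\le\mu_{lm}(s;x)\le L$.
\item[(A2)] $|\nu_l(x)-\nu_l(x')|$ and $|\mu_{lm}(s;x)-\mu_{lm}(s;x')|$ are at most $L|x-x'|^\alpha$.
\item[(A3)] $|\partial_s^2\mu_{lm}(s;x)|\le L$.
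\end{itemize}
There is no stability condition. Write
\[
\delta=1-\rho(x_0),\qquad r_T(\delta)=(|\delta|/T)^{\alpha/(2\alpha+1)}+T^{-\alpha/(\alpha+1)} .
\]
A stationary process with gap $\delta$ has intensity of order $1/\delta$. We call $\theta$ \emph{$K$-calm} if $\delta>0$ and $\E Z(t)\le K/\delta$ for $t_0-T\delta^{1/\alpha}/K\le t\le t_0$. For example, this holds with a fixed $K$ if $\delta\ge1/b_T$ and $\rho\le1-\delta/2$ on $[0,x_0]$. Earlier outbreaks are allowed if they have ended, see Corollary \ref{cor}(a).

\begin{theorem}\label{th1}
(a) For all $K,\varepsilon>0$ there is $C$ such that, for large $T$,
\[
\Prob_\theta\big(|\hat\rho-\rho(x_0)|>Cr_T(\delta)\big)\le\varepsilon
\]
for every $\theta\in\Theta$ that is $K$-calm or has $|\delta|\le1/b_T$. Moreover, $\hat\mu-\mu(\cdot\,;x_0)\to0$ in $L^2[0,A]$ in probability along every sequence of $K$-calm parameters with $\delta b_T\to\infty$.

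(b) There are $c,K>0$ such that, for large $T$ and every $\delta_0\in[1/b_T,1/2]$, each estimator of $\rho(x_0)$ has error at least $c\,r_T(\delta_0)$ with probability at least $1/4$ at some $K$-calm $\theta\in\Theta$ with $\delta_0/2\le\delta\le\delta_0$.
\end{theorem}

The second result holds on all of $\Theta$. Its part (b) also shows that the second term of $r_T$ cannot be improved.

\begin{theorem}\label{th2}
For every $\varepsilon>0$ there are $C_1,C_2,c>0$ such that the following holds for large $T$.

(a) If $\theta\in\Theta$ and $\rho(x_0)\le1$, then $\Prob_\theta(R_T>C_1)\le\varepsilon$. If $\theta\in\Theta$ and $\rho(x_0)\ge1+C_2/b_T$, then $\Prob_\theta(R_T\le C_1)\le\varepsilon$.

(b) There are two parameters in $\Theta$ with $\rho(x_0)=1\pm c/b_T$ whose laws have total variation distance at most $\varepsilon$.
\end{theorem}

Our main result describes what can be learned during an outbreak.

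\begin{theorem}\label{th3}
(a) If $\theta\in\Theta$ and $H(x_0)>0$, then $|\hat\gamma-\gamma(x_0)|+|\hat v-v(x_0)|=O_P(T^{-\alpha})$.

(b) Let $(\nu,\mu^0)$ and $(\nu,\mu^1)$ satisfy (A1) and have the same functions $\gamma$ and $v$. Suppose that $\mu^0$ has bounded derivatives of all orders in $x$, and that $\varphi=\mu^1-\mu^0$ is infinitely differentiable with compact support in $(0,A)\times\{x\in[0,1]:H(x)>0\}$. Fix $k\ge1$ and an infinitely differentiable probability density $\psi$ with compact support in $(0,A)$. Then there are priors $\pi_{0,T}$ and $\pi_{1,T}$ on functions $\xi:[0,1]\to\mathbb R^d$ with $\|\xi\|_{C^k}\le C/T$ such that
\[
\Big\|\int\Prob^0_\xi\dd\pi_{0,T}(\xi)-\int\Prob^1_\xi\dd\pi_{1,T}(\xi)\Big\|_{TV}\to0 .
\]
Here $\Prob^j_\xi$ is the law on $(0,T]$ of the process with baseline $\nu$ and kernel $\mu^j(s;x)+\psi(s)\diag\xi(x)$.
\end{theorem}

Thus, of the $d^2$ functions $\mu_{lm}(\cdot\,;x_0)$, the data determine only the $d$ linear relations \eqref{malthus}. Inconsistency also occurs at fixed parameters that do not depend on $T$. Let $\mathcal B_k$ be the Banach space of $k$ times continuously differentiable maps $x\mapsto\mu(\cdot\,;x)$ from $[0,1]$ to $C^2[0,A]^{d\times d}$.

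\begin{corollary}\label{cor}
Let $k\ge1$, let $\nu$ be positive and Lipschitz, and let $\mu\in\mathcal B_k$ be positive.

(a) Suppose that $\gamma(x_0)<0$ and $\int_z^{x_0}\gamma(u)\dd u<0$ for all $z\in[0,x_0)$. Then, uniformly on a neighbourhood of $\mu$, we have $\hat\rho-\rho(x_0)=O_P(T^{-\alpha/(2\alpha+1)})$, and $\hat\mu$ is consistent.

(b) Suppose that $H(x_0)>0$ and $\rho(x_0)\ne1$. For every family of estimators of $\rho(x_0)$, every neighbourhood of $\mu$ in $\mathcal B_k$ contains a kernel at which the estimators are not consistent. If $d\ge2$, the same holds for each entry of $\Gamma(x_0)$, also when $\rho(x_0)=1$.
\end{corollary}

These two cases cover all $x_0$ with $\rho(x_0)\ne1$, except the instants at which an outbreak ends. Apart from those instants, the branching ratio is therefore consistently estimable near a given model if and only if $H(x_0)=0$. Part (b) includes points with $\rho(x_0)<1$. So a stability condition near $x_0$ is not enough for local estimation near $x_0$.

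We add three remarks on the scope. First, the proof of Theorem \ref{th3}(b) does not need exponential growth in full. It uses only that $\E Z(t)$ exceeds a large fixed power of $T$ where the kernels differ. Second, the theorem relies on the fact that in \eqref{model} the dependence on the lag may change with time. If it is known to be constant, information can be borrowed from calm periods. We do not study that submodel. Third, $\hat\rho$ and $R_T$ use the value of $\alpha$.

\section{Proofs}\label{sec4}

We write $c$ and $C$ for positive constants that may change at each occurrence. Unless stated otherwise they depend only on $d,A,L,\alpha,x_0$. The symbols $\lesssim$ and $\asymp$ hide such constants, and $T$ is large. Products and quotients of two column vectors are taken componentwise.

The Perron root and the normalized Perron vector are smooth functions of a positive matrix. By (A1) and (A2), $\gamma$ is therefore bounded, $\gamma(x)$ has the sign and the order of $\rho(x)-1$, $v_l(x)\asymp1$, and $\rho,\gamma,v$ are $\alpha$-H\"older with a uniform constant. Extend $\gamma$ and $v$ to the left of $0$ with the same smoothness and put
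\[
y^\circ(t)=v(t/T)\exp\Big(\int_0^t\gamma(u/T)\dd u\Big).
\]

The first two lemmas concern an intensity $\lambda(t)=\nu(t/T)+\int\kappa(t,s)\dd N(s)$, where the entries of $\kappa(t,s)$ lie in $[1/(2L),2L]$ for $t-A\le s<t$ and vanish otherwise. This process is dominated by a linear birth process with immigration, so it has all moments on $(0,T]$. Let $\chi$ be the resolvent, $\chi(t,s)=\kappa(t,s)+\int_s^t\kappa(t,u)\chi(u,s)\dd u$, and let $\mathrm dM=\mathrm dN-\lambda\dd t$. Solving the linear equation for $\lambda$, as in \cite{BDM} and \cite[Lemma 4]{M17}, gives
\begin{align}
\lambda(t)&=\nu(t/T)+\int_0^{t-}\chi(t,s)\{\nu(s/T)\dd s+\mathrm dM(s)\},\label{rep1}\\
\int w\dd N&=\int w^\chi(s)\{\nu(s/T)\dd s+\mathrm dM(s)\},\qquad w^\chi(s)=w(s)+\int_s^Tw(u)\chi(u,s)\dd u,\label{rep2}
\end{align}
for bounded row vector functions $w$. Let $y$ solve
\[
y(t)=\int\kappa(t,s)y(s)\dd s\quad(0<t\le T),\qquad y_l\asymp1\text{ on }[-A,0].
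\]
The next lemma replaces the stability condition. It is a form of the weak ergodicity of positive operators, see \cite{Bi}.

\begin{lemma}\label{lem1}
(a) $y_l(t)\asymp y_m(s)$ if $|t-s|\le2A$.

(b) For $0\le s<t$ we have $\chi_{lm}(t,s)=y_l(t)Q_{lm}(t,s)/y_m(s)$, where $Q_{lm}\asymp1$ and $|Q_{lm}(t,s)-Q_{l'm}(t',s)|\lesssim e^{-c(t-s)}$ for all $l'$ and $t'\ge t$.

(c) If $\kappa(t,s)=\mu(t-s;t/T)$ with $\theta\in\Theta$, then
\[
y_l(t)/y_l^\circ(t)=\{1+O(T^{-\alpha}+e^{-ct})\}\,y_m(t')/y_m^\circ(t')\qquad\text{for }|t-t'|\le2A .
\]
Consequently, for $s\le t$,
\begin{equation}\label{growth}
\log\frac{y_l(t)}{y_m(s)}=\int_s^t\gamma(u/T)\dd u+O\big(1+(t-s)T^{-\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $a_j$ be the integral of $\sum_ly_l$ over $U_j=(jA/2,(j+1)A/2]$. For positive $t\in U_{j+1}$, the interval $[t-A,t)$ contains $U_j$. Hence $y_l(t)\gtrsim a_j$ and $a_{j+1}\gtrsim a_j$. The same interval lies in $U_{j-1}\cup U_j\cup U_{j+1}$, so Gronwall's inequality gives $y_l(t)\lesssim a_{j-1}+a_j\lesssim a_j$.

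(b) Put $p_{lm}(t,s)=\kappa_{lm}(t,s)y_m(s)/y_l(t)$. This is a probability density in $(m,s)$ on $\{1,\dots,d\}\times[t-A,t)$, and $p_{lm}\asymp1$ there by (a). Let $z$ solve $z(t)=\int p(t,s)z(s)\dd s$ for $t>a$. Let $z_-$ and $z_+$ be the infimum and supremum of its components on $(a-A,a]$. The functions $z_+-z$ and $z-z_-$ solve the same equation, so they stay nonnegative. Apply the lower bound from the proof of (a) twice. It shows that on $(a,a+A]$ each of the two functions is at least $c$ times its total integral over $(a-A/2,a]$. The two integrals add up to $dA(z_+-z_-)/2$. Hence the oscillation of $z$ on $(a,a+A]$ is at most $(1-c)(z_+-z_-)$.

Now $Q$ is the resolvent of $p$. For $t\le s+A$ we have $Q_{lm}(t,s)\asymp1$ by Gronwall's inequality. For $t>s+A$ each column of $Q(\cdot,s)$ solves the equation just considered. This proves (b).

(c) By \eqref{malthus} and the H\"older bounds, $\int\kappa(t,s)y^\circ(s)\dd s=y^\circ(t)\{1+O(T^{-\alpha})\}$. So $z=y^\circ/y$ solves the equation in (b) up to a relative error $O(T^{-\alpha})$. By (a) and Gronwall's inequality, on $(a,a+A]$ it differs by $O(T^{-\alpha}z_-)$ from the exact solution with the same values on $(a-A,a]$. Let $o_j$ be the oscillation of $z$ divided by its infimum on the $j$th of a sequence of adjacent intervals of length $A$. Then $o_{j+1}\le(1-c)o_j+CT^{-\alpha}$, and $o_j\lesssim T^{-\alpha}+e^{-cj}$. The position of the intervals is arbitrary, so the first claim follows. Summation gives \eqref{growth}.
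\end{proof}

Put
\[
\ell(t)=\int_0^t\frac{y_1(t)}{y_1(s)}\dd s .
\]
For $s\le t$ this function satisfies
\begin{equation}\label{ell}
\ell(t)=\frac{y_1(t)}{y_1(s)}\,\ell(s)+\int_s^t\frac{y_1(t)}{y_1(u)}\dd u .
\end{equation}
By \eqref{rep1} and Lemma \ref{lem1}(b), $\E\lambda_l(t)\asymp1+\ell(t)$.

\begin{lemma}\label{lem2}
Let $t\ge2A$.

(a) $\E Z(t)\asymp\ell(t)\gtrsim1$, and $\Prob(1+Z(t)\le\varepsilon\ell(t))\lesssim\varepsilon^c$ for $\varepsilon>0$.

(b) If $|w|\le1$, $w$ vanishes outside $[t-2A,t]$, and $\int w(u)y(u)\dd u=0$, then $\E|\int w\dd N|\lesssim\ell(t)^{1-c}$.
\end{lemma}

\begin{proof}
(a) We use the cluster representation \cite{HO}. Let $Y$ be the number of members in $(t-A,t]$ of the family of an immigrant born at $s\le t$. Put $n(s)=\int_s^ty_1(t)/y_1(u)\dd u$. The descendants of the immigrant have mean intensity given by a column of $\chi(\cdot,s)$. By \eqref{rep2}, applied to them, and Lemma \ref{lem1},
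\[
\E Y\asymp\frac{y_1(t)}{y_1(s)}=-n'(s),\qquad
\Var Y\lesssim\int_s^t\Big(\frac{y_1(t)}{y_1(u)}\Big)^2\frac{y_1(u)}{y_1(s)}\dd u\asymp n(s)\,\E Y .
\]
Integration over $s$ gives $\E Z(t)\asymp\ell(t)$. Lemma \ref{lem1}(a) gives $\ell(t)\gtrsim1$ and $\E Y\lesssim1+n(s)$. Thus $\E Y^2\lesssim(1+n(s))\E Y$. For $q>0$, Jensen's inequality under the size-biased law of $Y$ yields
\[
\E(1-e^{-qY})\ge\E\frac{qY}{1+qY}\ge\frac{q\,\E Y}{1+q\,\E Y^2/\E Y}\gtrsim\frac{-q\,n'(s)}{1+q+q\,n(s)} .
\]
The immigrants form a Poisson process, so integration over $s$ gives
\[
-\log\E e^{-qZ(t)}\ge c\log\Big(1+\frac{q\ell(t)}{1+q}\Big).
\]
We may assume $\varepsilon\ell(t)\ge1$. Take $q=1/(\varepsilon\ell(t))$ and use Markov's inequality.

(b) By Lemma \ref{lem1}(b) and $\int wy=0$ we have $|w^\chi(s)|\lesssim e^{-c(t-s)}y_1(t)/y_1(s)$. By \eqref{ell} and Lemma \ref{lem1}(a),
\[
\frac{y_1(t)}{y_1(s)}\lesssim\frac{\ell(t)}{1+\ell(s)},\qquad1+\ell(s)\gtrsim\ell(t)e^{-C(t-s)} .
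\]
Bounding the drift and the variance in \eqref{rep2}, we get
\[
\E\Big|\int w\dd N\Big|\lesssim\ell(t)\Big(\int_0^t\frac{e^{-c(t-s)}}{1+\ell(s)}\dd s\Big)^{1/2}.
\]
Split the integral at the point where $t-s$ is a small multiple of $\log(1+\ell(t))$.
\end{proof}

From \eqref{growth} and Lemma \ref{lem2}(a) we obtain $\log\E Z(xT)=TH(x)+o(T)$. We also obtain $\E Z(t)\lesssim1/\delta$ for $t\le t_0$ if $\delta\ge1/b_T$ and $\rho\le1-\delta/2$ on $[0,x_0]$. Both facts were used above.

\begin{proof}[Proof of Theorem \ref{th2}(a)]
By Lemma \ref{lem2}(a), $(1+Z(t))/\ell(t)$ and its reciprocal are bounded in probability, uniformly over $\Theta$. So it suffices to study $\ell(t_0)/\ell(t_0-b_T)$. On $[t_0-2b_T,t_0]$, the function $\gamma(\cdot/T)$ varies by $O(1/b_T)$.

Suppose that $\rho(x_0)\le1$ and put $\delta_*=\max(\delta,1/b_T)$. On this interval $-C\delta_*\le\gamma\le-c\delta_*+C/b_T$. By \eqref{growth} and \eqref{ell}, $\ell(t_0)\lesssim\ell(t_0-b_T)+1/\delta_*$ and $\ell(t_0-b_T)\gtrsim1/\delta_*$. So the ratio is bounded, and we can choose $C_1$. If $\rho(x_0)\ge1+C_2/b_T$, the same formulas show that the ratio is at least $c\exp(cC_2)$. Choose $C_2$ large.
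\end{proof}

\begin{proof}[Proof of Theorems \ref{th1}(b) and \ref{th2}(b)]
Take $\nu_l=1$ and $\mu_{lm}(s;x)=\rho_j(x)/(dA)$ for $j=0,1$, where
\[
\rho_0(x)=1-\delta_0,\qquad\rho_1(x)=1-\delta_0+a\{(b/T)^\alpha-|x-x_0|^\alpha\}_+ ,
\]
and $a>0$ is small. Both parameters lie in $\Theta$. Let $\lambda^0,\lambda^1$ be the two intensities. The Kullback--Leibler divergence is at most
\[
\E_1\sum_l\int_0^T\frac{(\lambda_l^1-\lambda_l^0)^2}{\lambda^0_l}\dd t\lesssim a^2(b/T)^{2\alpha}\,b\,\sup_t\E_1Z(t).
\]
For Theorem \ref{th1}(b) take $b=b(\delta_0)$. Then $(b/T)^\alpha\le\delta_0$, so $\rho_1\le1-\delta_0/2$. Both parameters are $K$-calm with a fixed $K$, and $\E_1Z(t)\lesssim1/\delta_0$. The divergence is $O(a^2)$, and $\rho_1(x_0)-\rho_0(x_0)\asymp a\,r_T(\delta_0)$.

For Theorem \ref{th2}(b) take $b=b_T$ and $\delta_0=a/(2b_T)$, so that $\rho_1(x_0)=1+\delta_0$. Since $T\int(\rho_1-\rho_0)\le2a$, \eqref{growth} again gives $\E_1Z(t)\lesssim1/\delta_0$. The divergence is $O(a)$. Pinsker's inequality completes both proofs.
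\end{proof}

We now prepare the proof of Theorem \ref{th1}(a). Let $\theta$ be $K$-calm with $\delta\ge1/b_T$. Fix deterministic $b\asymp b(\delta)$ and put
\[
\tau=1/\delta,\qquad n=\delta b,\qquad t_1=t_0-2b .
\]
Assume that $n$ exceeds a large constant. We have
\begin{equation}\label{bal}
(b/T)^\alpha\asymp\delta n^{-1/2}\asymp r_T(\delta).
\end{equation}
So $t_1$ lies in the interval in the definition of calmness, and $Z(t_1)=O_P(\tau)$. We condition on the past up to $t_1$ and assume $Z(t_1)\le K'\tau$. Expectations are now conditional. Constants may depend on $K'$ and on the bounds for $b/b(\delta)$.

Formulas \eqref{rep1} and \eqref{rep2} remain true with integrals starting at $t_1$, if the baseline is increased by the effect of the earlier events. This effect is $O(\tau)$ on $(t_1,t_1+A]$ and zero afterwards. By \eqref{bal}, $-\gamma\asymp\delta$ on $[t_1/T,x_0]$. Also $T^{-\alpha}=o(\delta)$. Lemma \ref{lem1} therefore gives, for $t_1\le s<t\le t_0$,
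\begin{equation}\label{chi}
e^{-C\delta(t-s)}\lesssim\chi_{lm}(t,s)\lesssim e^{-c\delta(t-s)} .
\end{equation}
It follows from \eqref{rep1} that $\E\lambda_l(t)^2\lesssim\tau^2$ on $(t_1,t_0]$, and that $\E\lambda_l(t)\asymp\tau$ on $I$.

We also need, for bounded deterministic $w$ and $t\le t_0$,
\begin{equation}\label{third}
\E\Big[\lambda_l(t)\Big(\int_{t_1}^{t-}w\dd M\Big)^2\Big]\lesssim\tau^2\int|w|^2 .
\end{equation}
To see this, put $U_s=\int_{t_1}^sw\dd M$. Let $V_s$ be the conditional expectation of $\lambda_l(t)$ given the past up to $s$. By \eqref{rep1}, $\mathrm dV_s=\sum_m\chi_{lm}(t,s)\dd M_m(s)$. Since $U^2=2\int U_-\dd U+\sum_m\int w_m^2\dd N_m$, the left side of \eqref{third} equals
\[
\sum_m\int_{t_1}^t\Big(2w_m(s)\chi_{lm}(t,s)\,\E[U_s\lambda_m(s)]+w_m(s)^2\,\E\big[\lambda_m(s)\{V_s+\chi_{lm}(t,s)\}\big]\Big)\dd s .
\]
Now apply the Cauchy--Schwarz inequality with $\E U_s^2\lesssim\tau\int|w|^2$, $\E V_s^2\lesssim\tau^2$ and $\int\chi_{lm}(t,s)^2\dd s\lesssim\tau$.

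As in regressions with a unit root \cite{SSW}, we separate one slow regressor from the others. Let $v^*$ be the normalized right Perron vector of $\Gamma(x_0)$. Call a bounded row vector $f$ \emph{fast} if $\int_0^Af(s)\dd s\,v^*=0$. Let $f_0$ be the constant vector with equal positive entries and $\|f_0\|=1$, where $\|\cdot\|$ is the norm of $L^2[0,A]^d$. Put $\tau_f=1$ for fast $f$, and $\tau_{f_0}=\tau$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(I)$, and let $P$ subtract from a function its average over $I$. For a fixed row $l$ define
\[
G(f,g)=\frac{\langle PX_f,PX_g\rangle}{b\tau},\qquad S(f)=\frac1{b\tau}\int_IPX_f\dd M_l .
\]

\begin{lemma}\label{lem3}
Let each of $f,g$ be either $f_0$ or a fast function of norm one.

(a) $|\E G(f,g)|\lesssim\tau_f\wedge\tau_g$ and $\Var G(f,g)\lesssim(\tau_f\wedge\tau_g)^2/n$.

(b) $\E G(F,F)\gtrsim\tau\beta^2+\|h\|^2$ if $F=\beta f_0+h$ with $h$ fast.

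(c) $\E|S(f)|\lesssim n^{-1/2}$. If $f_1,\dots,f_p$ are fast and orthonormal, then $\E|(S(f_j))_{j\le p}|\lesssim(p/n)^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{rep2}, $X_f(t)=a_f(t)+\int_{t_1}^{t-}f^\chi(t,s)\dd M(s)$ for $t\in I$, where $a_f=\E X_f$ and
\[
f^\chi(t,s)=f(t-s)+\int_s^tf(t-u)\chi(u,s)\dd u .
\]
By \eqref{chi}, $|f_0^\chi(t,s)|\lesssim e^{-c\delta(t-s)}$. On $[t_1/T,x_0]$ the matrix in \eqref{malthus} is $\Gamma(x_0)+O(\delta)$, so $v=v^*+O(\delta)$. By Lemma \ref{lem1}(c), the vectors $y(u)$, $u\in[t-A,t]$, are therefore of the form $\bar y(t)\{v^*+O(\delta)\}$ with a scalar $\bar y(t)\asymp y_1(t)$. With Lemma \ref{lem1}(b) we get, for fast $f$,
\[
|f^\chi(t,s)|\lesssim|f(t-s)|+e^{-c(t-s)}+\delta e^{-c\delta(t-s)} .
\]
In both cases $|f^\chi|$ is bounded by a function of $t-s$ whose integral and squared $L^2$-norm are $O(\tau_f)$. So the integral operator $K_f$ into $L^2(I)$ with kernel $f^\chi$ has operator norm $O(\tau_f)$ and squared Hilbert--Schmidt norm $O(b\tau_f)$. Since $b\ge\tau$, the same bounds give $|a_f|\lesssim\tau_f$ on $I$.

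(a) Assume $\tau_f\le\tau_g$. Expand $b\tau G(f,g)$ into the following terms.
\begin{itemize}
\item The constant $\langle Pa_f,Pa_g\rangle$ is $O(b\tau_f\tau_g)$.
\item The integrals of $K_g^*Pa_f$ and $K_f^*Pa_g$ with respect to $M$ have mean zero and variance $O(b\tau\tau_f^2\tau_g^2)$.
\item The two iterated integrals of the kernel of $K_f^*PK_g$ have mean zero. By \eqref{third} their variance is $O(\tau^2\|K_f^*PK_g\|_{HS}^2)=O(b\tau^2\tau_f^2\tau_g)$.
\item The diagonal term is $\int_{t_1}^{t_0}w\dd N$ with $w_m(s)=\langle Pf_m^\chi(\cdot,s),Pg_m^\chi(\cdot,s)\rangle$. Here $|w|\lesssim\tau_f$. This follows from the Cauchy--Schwarz inequality if $f$ and $g$ are of the same kind, and from the boundedness of $Pf_0^\chi$ otherwise. So the mean is $O(b\tau\tau_f)$. Since $|w^\chi|\lesssim\tau\tau_f$, the variance is $O(b\tau^3\tau_f^2)$.
\end{itemize}
All means are $O(b\tau\tau_f)$ and all variances are $O(b\tau^3\tau_f^2)$. Dividing by $b\tau$ gives (a).

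(b) The expansion in (a) shows that
\[
\E G(F,F)\gtrsim\frac1b\int_{t_0-b/2}^{t_0-b/4}\|PF^\chi(\cdot,s)\|^2_{L^2(I)}\dd s .
\]
For these $s$, the function $F^\chi(\cdot,s)$ vanishes on the first half of $I$. So centring reduces its norm by at most a factor two. The map from $F$ to $F^\chi(s+\cdot,s)$ on $[0,A]$ is the identity plus a Volterra operator with bounded kernel, and it has a bounded inverse. Hence $\E G(F,F)\gtrsim\|F\|^2\gtrsim\beta^2+\|h\|^2$. The lower bound in \eqref{chi} gives $\E G(f_0,f_0)\gtrsim\tau$. By (a) and the triangle inequality, $\{\E G(F,F)\}^{1/2}\ge c\sqrt\tau|\beta|-C\|h\|$. The two lower bounds for $\E G(F,F)$ together prove (b).

(c) Write $b\tau S(f)=\int_IX_f\dd M_l-\bar X_fM_l(I)$, where $\bar X_f$ is the average over $I$. By \eqref{third}, the first term has second moment $O(b\tau\tau_f^2+b\tau^2\tau_f)=O(b\tau^3)$. Further, $\E\bar X_f^2\lesssim\tau_f^2(1+\tau/b)\lesssim\tau^2$ and $\E M_l(I)^2\lesssim b\tau$. Both claims follow from the Cauchy--Schwarz inequality.
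\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(a)]
All $O_P$ bounds in this proof are uniform. We start with the deterministic $b$ from above and a deterministic $J\asymp n^{1/4}$.

Write the $l$th row of $\mu(\cdot\,;x_0)$ as $\mu_J+\Delta$, where $\mu_J$ is its orthogonal projection on the splines. Then $\Delta$ is fast, and $\|\Delta\|\lesssim J^{-2}\asymp n^{-1/2}$ by (A3). On $I$,
\[
\lambda_l(t)=\nu_l(x_0)+X_{\mu_J}(t)+X_\Delta(t)+R(t),\qquad|R(t)|\lesssim(b/T)^\alpha\{1+Z(t-)\}.
\]
So $\E\langle R,R\rangle\lesssim b\tau^2(b/T)^{2\alpha}$. Write the $l$th row of $\hat\mu$ as $\mu_J+\beta f_0+h$ with $h$ fast. The normal equations say that, for all splines $f$,
\begin{equation}\label{normal}
G(f,\beta f_0+h)=S(f)+G(f,\Delta)+\frac{\langle PX_f,R\rangle}{b\tau}.
\end{equation}
Let $f_1,\dots,f_p$ be an orthonormal basis of the fast splines, so that $p\lesssim J$. In the basis $\tau^{-1/2}f_0,f_1,\dots,f_p$, Lemma \ref{lem3} shows that $\E G$ has eigenvalues of order one, and that $G-\E G$ has expected squared Frobenius norm $O(J^2/n)$. Thus $G\ge\E G/2$ with probability $1-O(n^{-1/2})$. We work on this event and split the solution of \eqref{normal} by linearity.

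The part caused by $R$ is given by an orthogonal projection in $L^2(I)$. It satisfies $\tau\beta^2+\|h\|^2\lesssim\langle R,R\rangle/(b\tau)$. By \eqref{bal}, for this part $\beta=O_P(\delta n^{-1/2})$ and $\|h\|=O_P(n^{-1/2})$.

For the other part put $u(f)=S(f)+G(f,\Delta)$, $u_1=(u(f_j))_{j\ge1}$, $G_{10}=(G(f_j,f_0))_{j\ge1}$ and $G_{11}=(G(f_i,f_j))_{i,j\ge1}$. Elimination of $h$ gives
\[
\beta=\frac{u(f_0)-q^\intercal u_1}{G(f_0,f_0)-q^\intercal G_{10}},\qquad q=G_{11}^{-1}G_{10}.
\]
The denominator is at least $c\tau$ by Lemma \ref{lem3}(b). The deterministic vector $\bar q=(\E G_{11})^{-1}\E G_{10}$ has bounded norm. By Lemma \ref{lem3}, $u(f_0)$ and $\bar q^\intercal u_1=u(\sum_j\bar q_jf_j)$ are $O_P(n^{-1/2})$. Also $|q-\bar q|=O_P(Jn^{-1/2})$ and $|u_1|=O_P(J^{1/2}n^{-1/2})$. The product of the last two is $O_P(n^{-5/8})$. Hence $\beta=O_P(\delta n^{-1/2})$, and $\|h\|=|G_{11}^{-1}(u_1-\beta G_{10})|=O_P(n^{-3/8})$.

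Since $h$ and $\Delta$ are fast, we have shown that
\[
|\hat\Gamma v^*-\rho(x_0)v^*|=O_P(r_T(\delta)),\qquad\|\hat\mu-\mu(\cdot\,;x_0)\|=O_P(n^{-3/8}).
\]
For large $n$ the second bound makes $\hat\Gamma$ a positive matrix with high probability. Its spectral radius then lies between the smallest and the largest of the ratios $(\hat\Gamma v^*)_l/v_l^*$. So it differs from $\rho(x_0)$ by $O_P(r_T(\delta))$.

It remains to treat the data-driven tuning. If $\delta\ge1/b_T$, then \eqref{growth} gives $\ell(t_0)\gtrsim1/\delta$. By Lemma \ref{lem2}(a) and calmness, $\hat\delta/\delta\in[1/C_0,C_0]$ with probability at least $1-\varepsilon/2$, for some $C_0$. This leaves a bounded number of values of $\hat\delta$, and we apply the preceding bounds to each of them. Note that $\delta b(\delta)=(\delta b_T)^{(2\alpha+2)/(2\alpha+1)}$. If $\delta b_T$ exceeds a large constant $C_3$, these bounds apply, and the interval in the definition of $\hat\rho$ contains $\rho(x_0)$. Both claims follow in this case.

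Finally let $|\delta|\le C_3/b_T$. Then \eqref{growth} gives $\ell(t_0)\gtrsim b_T$, so $\hat\delta=O_P(1/b_T)$. The interval in the definition of $\hat\rho$ has length $O_P(1/b_T)$ and contains $1$. Hence $\hat\rho-\rho(x_0)=O_P(1/b_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(a)]
Put
\[
c_l=\int_{t_0-A}^{t_0}y_l(s)\dd s\Big/\int_{t_0-2A}^{t_0-A}\sum_my_m(s)\dd s .
\]
By Lemma \ref{lem1}(c), $c_l=v_l(x_0)e^{\gamma(x_0)A}+O(T^{-\alpha})$. By Lemma \ref{lem2}(b), $N_l(t_0)-N_l(t_0-A)-c_lZ(t_0-A)=O_P(\ell(t_0)^{1-c})$. By Lemma \ref{lem2}(a), $1/Z(t_0-A)=O_P(1/\ell(t_0))$. Since $\ell(t_0)$ is exponentially large, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(b)]
Constants may now depend on $\mu^0,\varphi,\psi,k$. We first construct two random kernels with the same deterministic growth curve. We then show that the remaining difference between their intensities can be absorbed in the Brownian motion that generates the priors. Absorbing a small perturbation in the driving noise is an idea familiar from couplings of stochastic differential equations \cite{Ha}.

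For a vector $z$ of measures, or of their densities, write
\[
(\varphi z)(t)=\int\varphi(t-s;t/T)\dd z(s),\qquad(\psi z)(t)=\int\psi(t-s)\dd z(s),\qquad q[z]=\frac{\varphi z}{\psi z}.
\]
We set $q[z](t)=0$ if $\varphi(\cdot\,;t/T)=0$. Define $\mu^0z$ in the same way as $\varphi z$. The functions $\varphi z$ and $\psi z$ are infinitely differentiable, because derivatives in $t$ can be put on $\varphi$ and $\psi$.

\emph{Step 1: the priors.} The functions $\gamma$ and $v$ are infinitely differentiable. With $t=xT$,
\[
y^\circ(t-s)\exp\Big(-\int_0^t\gamma(u/T)\dd u\Big)=v(x-s/T)\exp\Big(-s\int_0^1\gamma(x-us/T)\dd u\Big).
\]
As a function of $x$ this is $v(x)e^{-\gamma(x)s}+O(1/T)$ in $C^k$, uniformly in $s\in[0,A]$. Both kernels satisfy \eqref{malthus}. Therefore $q[y^\circ]$ and
\[
\xi^\circ=\frac{y^\circ-\mu^0y^\circ}{\psi y^\circ}
\]
are $O(1/T)$ in $C^k$ as functions of $x$.

Let $B$ be a standard Brownian motion in $\mathbb R^d$. Put
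\[
\sigma=T^{-2k-3},\qquad\zeta(t)=\sigma\int_0^t\frac{(t-s)^k}{k!}\dd B(s),\qquad\mathcal G=\Big\{\sup_{t\le T}|B(t)|<T\Big\}.
\]
Then $\Prob(\mathcal G)\to1$. On $\mathcal G$, the function $\zeta$ and its first $k$ derivatives are $O(\sigma T^{k+1})$. Define
\[
\kappa^0(t,s)=\mu^0(t-s;t/T)+\psi(t-s)\diag\{\xi^\circ(t)+\zeta(t)\}.
\]
Let $y$ solve the linear equation with kernel $\kappa^0$ and $y=y^\circ$ on $[-A,0]$. For $\zeta=0$ the solution is $y^\circ$, by the choice of $\xi^\circ$. If $\chi^\circ$ is the resolvent for $\zeta=0$, then $y-y^\circ=(\mathrm{Id}+\chi^\circ)(\zeta\cdot\psi y)$. Lemma \ref{lem1} gives $\sup|y/y^\circ-1|\lesssim\sigma T^{k+2}\sup|y/y^\circ|$ on $\mathcal G$, and thus
\begin{equation}\label{close}
\sup|y/y^\circ-1|\lesssim\sigma T^{k+2}.
\end{equation}
It follows that $q[y]-q[y^\circ]$ and its first $k$ derivatives in $t$ are $O(\sigma T^{k+2})$. Passing from $t$ to $x$ costs a factor of at most $T^k$. Hence, on $\mathcal G$,
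\[
\xi^0=\xi^\circ+\zeta\qquad\text{and}\qquad\xi^1=\xi^\circ+\zeta-q[y]
\]
are $O(1/T)$ in $C^k$ as functions of $x$. Let $\pi_{j,T}$ be the law of $\xi^j$ given $\mathcal G$. Put
\[
\kappa^1(t,s)=\mu^1(t-s;t/T)+\psi(t-s)\diag\xi^1(t).
\]
Since $\varphi y=q[y]\cdot\psi y$, the function $y$ also solves the linear equation with kernel $\kappa^1$. Both kernels are adapted to $B$, and on $\mathcal G$ they satisfy the bounds required in Lemmas \ref{lem1} and \ref{lem2}.

\emph{Step 2: the difference between the intensities.} Generate $N$ with kernel $\kappa^1$ by thinning a Poisson random measure $\Pi$ that is independent of $B$, as in \cite{BM}. Stop $N$ when $|B|$ reaches $T$. Put $\eta=q[N]-q[y]$. As long as $\eta$ is defined, the intensity of $N$ is
\begin{equation}\label{swap}
\nu+\mu^0N+\varphi N+\xi^1\cdot\psi N=\nu+\mu^0N+(\xi^\circ+\zeta+\eta)\cdot\psi N .
\end{equation}
This is the intensity for the kernel $\kappa^0$ with $\zeta$ replaced by $\zeta+\eta$.

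Let $D\subset\{H>0\}$ be a compact neighbourhood in $[0,1]$ of the projection of the support of $\varphi$. We claim that, with probability tending to one,
\begin{equation}\label{eta}
\min_l(\psi N)_l(t)>0\quad\text{and}\quad|\eta^{(k+1)}(t)|<e^{-cT}\qquad\text{for all }t\in TD .
\end{equation}
Condition on a path of $B$ in $\mathcal G$. Cover $TD$ by $O(T)$ intervals $U_i=[u_i-A,u_i]$ with $u_i\in TD$. By \eqref{close}, $\ell_i=\ell(u_i)\ge e^{cT}$. Put $W_i=Z(u_i)/\int_{U_i}\sum_my_m$. Let $E(t)$ be a component of $\varphi N-W_i\,\varphi y$ or of $\psi N-W_i\,\psi y$, or one of its first $k+2$ derivatives. For $t\in U_i$ we have $E(t)=\int w\dd N$, where $w$ is deterministic and bounded, vanishes outside $[u_i-2A,u_i]$, and satisfies $\int wy=0$. Lemma \ref{lem2}(b) gives $\E|E(t)|\lesssim\ell_i^{1-c_1}$ for some $c_1>0$. Since $\sup_{U_i}|E|\lesssim\int_{U_i}(|E|+|E'|)$, we get
\[
\E\sup_{U_i}|E|\lesssim\ell_i^{1-c_1}
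\]
for the derivatives up to order $k+1$. By Markov's inequality and Lemma \ref{lem2}(a), outside an event of probability $O(Te^{-cT})$, all these suprema are at most $\ell_i^{1-2c_1/3}$, and $W_iy_1(u_i)\asymp Z(u_i)\ge\ell_i^{1-c_1/3}$ for all $i$.

Now divide the numerator and the denominator of $q[N]$ by $W_iy_1(u_i)$, and those of $q[y]$ by $y_1(u_i)$. On $U_i$, the corresponding functions and their first $k+1$ derivatives differ by $O(\ell_i^{-c_1/3})$. For $q[y]$ they are bounded and the denominator is bounded below, by Lemma \ref{lem1}(a). The quotient rule proves \eqref{eta}.

\emph{Step 3: change of measure.} Let $\mathsf T$ be the first time at which $|B|$ reaches $T$ or a condition in \eqref{eta} fails, with $\mathsf T=\infty$ if this does not happen in $[0,T]$. This is a stopping time for the filtration of $(B,\Pi)$, and $\Prob(\mathsf T=\infty)\to1$. Put
\[
g(t)=\sigma^{-1}\eta^{(k+1)}(t)1\{t<\mathsf T\},\qquad B'(t)=B(t)+\int_0^tg(s)\dd s .
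\]
The process $g$ is adapted and $|g|\le\sigma^{-1}e^{-cT}$. Let $\mathbb Q$ have density $\exp(-\int_0^Tg^\intercal\dd B-\frac12\int_0^T|g|^2)$ with respect to $\Prob$. By Girsanov's theorem, $B'$ is a Brownian motion under $\mathbb Q$. The density process is continuous, so $\Pi$ keeps its compensator and remains a Poisson measure \cite[Chapter III]{JS}. A Brownian motion and a Poisson measure with respect to the same filtration are independent. Thus $(B',\Pi)$ has under $\mathbb Q$ the law that $(B,\Pi)$ has under $\Prob$. By Pinsker's inequality,
\[
\|\Prob-\mathbb Q\|_{TV}\le\sqrt T\,\sigma^{-1}e^{-cT}\to0 .
\]

Define $\zeta'$ and $\mathcal G'$ from $B'$ as $\zeta$ and $\mathcal G$ were defined from $B$. On $\mathcal G'$, let $N'$ be obtained by thinning $\Pi$ with the kernel $\kappa^0$ built from $\zeta'$. Otherwise let $N'$ be empty. The function $\eta$ vanishes near $0$, so Taylor's formula gives $\zeta'=\zeta+\eta$ on $\{\mathsf T=\infty\}$. By \eqref{swap} and the pathwise uniqueness of thinning, $N'=N$ on $\{\mathsf T=\infty\}\cap\mathcal G'$. This event has probability tending to one under $\Prob$ and $\mathbb Q$. The law of $N$ under $\Prob$ is within $\Prob(\mathcal G^c)$ of $\int\Prob^1_\xi\dd\pi_{1,T}$. The law of $N'$ under $\mathbb Q$ is within $\Prob(\mathcal G^c)$ of $\int\Prob^0_\xi\dd\pi_{0,T}$. This proves the theorem.
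\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) A small neighbourhood of $\mu$ lies in $\Theta$ if $L$ is large. By continuity there is $c>0$ such that $\int_z^x\gamma\le-c(x-z)$ for all $z\le x$, all $x$ close to $x_0$, and all kernels close to $\mu$. By \eqref{growth}, $\ell(xT)$ is then bounded. So these parameters are $K$-calm with a common $K$, and Theorem \ref{th1}(a) applies.

(b) Suppose that $\tilde\rho_T$ is consistent at every point of an open neighbourhood $\mathcal U$ of $\mu$. We may assume that the kernels in $\mathcal U$ are positive. Choose a smooth function $g$ with $g(x_0)=1$ and compact support in $\{H>0\}$. Choose smooth probability densities $\psi_1,\psi_2$ with compact supports in $(0,A/2)$ and $(A/2,A)$. For a kernel $\mu'$ with growth rate $\gamma$ put
\[
\Phi(\mu')=\mu'+\varepsilon g(x)\{\psi_1(s)-a(x)\psi_2(s)\}\,\mathrm{Id},\qquad
a(x)=\frac{\int e^{-\gamma(x)s}\psi_1(s)\dd s}{\int e^{-\gamma(x)s}\psi_2(s)\dd s}.
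\]
The map $\Phi$ preserves $\gamma$ and $v$. It is continuous on $\mathcal B_k$ near $\mu$, and its inverse is obtained by changing the sign of $\varepsilon$. It changes $\rho(x_0)$ by $\varepsilon(1-a(x_0))$, which is not zero when $\gamma(x_0)\ne0$. Fix a small $\varepsilon$. Then there are $c_0>0$ and an open neighbourhood $\mathcal U'\subset\mathcal U$ of $\mu$ such that $\Phi(\mathcal U')\subset\mathcal U$, and such that on $\mathcal U'$ the change in $\rho(x_0)$ is at least $3c_0$ in absolute value and $H>0$ on the support of $g$.

Let $F_j$ be the set of kernels in $\mathcal U$ for which $\Prob(|\tilde\rho_T-\rho(x_0)|>c_0)\le1/4$ for all $T\ge j$. For fixed $T$ the law of $N$ depends continuously on the kernel in total variation, so $F_j$ is closed in $\mathcal U$. The sets $F_j\cap\Phi^{-1}(F_j)$ cover $\mathcal U'$. By Baire's theorem one of them contains a nonempty open subset $\mathcal V$ of $\mathcal U'$. Choose $\mu^0\in\mathcal V$ infinitely differentiable in $x$, and put $\mu^1=\Phi(\mu^0)$. Both kernels are interior points of $F_j$. So for large $T$ the priors of Theorem \ref{th3}(b) are concentrated on $F_j$. Under each of the two mixtures, $\tilde\rho_T$ then lies within $c_0+o(1)$ of the respective branching ratio with probability at least $3/4$. These two events are disjoint, which contradicts Theorem \ref{th3}(b).

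For an entry $\Gamma_{lm}(x_0)$ choose $m'\ne m$. Let $\Phi$ add $\varepsilon g(x)\psi_1(s)v_{m'}(x)$ to the entry $(l,m)$ and subtract $\varepsilon g(x)\psi_1(s)v_m(x)$ from the entry $(l,m')$. This preserves \eqref{malthus} and changes $\Gamma_{lm}(x_0)$. The rest of the argument is the same.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AL} Andrews, D.W.K. and Li, M. (2025). Inference in a stationary/nonstationary autoregressive time-varying-parameter model. \emph{Quant. Econ.} 16.
\bibitem{BDM} Bacry, E., Dayri, K. and Muzy, J.-F. (2012). Non-parametric kernel estimation for symmetric Hawkes processes. \emph{Eur. Phys. J. B} 85.
\bibitem{Bi} Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85.
\bibitem{BM} Br\'emaud, P. and Massouli\'e, L. (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24.
\bibitem{CH} Chen, F. and Hall, P. (2013). Inference for a nonstationary self-exciting point process with an application in ultra-high frequency financial data modeling. \emph{J. Appl. Probab.} 50.
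\bibitem{CP} Clinet, S. and Potiron, Y. (2018). Statistical inference for the doubly stochastic self-exciting process. \emph{Bernoulli} 24.
\bibitem{Cori} Cori, A., Ferguson, N.M., Fraser, C. and Cauchemez, S. (2013). A new framework and software to estimate time-varying reproduction numbers during epidemics. \emph{Amer. J. Epidemiol.} 178.
\bibitem{DGL} Deschatre, T., Gruet, P. and Lotz, A. (2025). A non-local estimator for locally stationary Hawkes processes. arXiv:2506.02631.
\bibitem{DRR} Donnet, S., Rivoirard, V. and Rousseau, J. (2020). Nonparametric Bayesian estimation for multivariate Hawkes processes. \emph{Ann. Statist.} 48.
\bibitem{FS} Filimonov, V. and Sornette, D. (2012). Quantifying reflexivity in financial markets. \emph{Phys. Rev. E} 85.
\bibitem{Ha} Hairer, M. (2002). Exponential mixing properties of stochastic PDEs through asymptotic coupling. \emph{Probab. Theory Related Fields} 124.
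\bibitem{HRR} Hansen, N.R., Reynaud-Bouret, P. and Rivoirard, V. (2015). Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} 21.
\bibitem{HBB} Hardiman, S.J., Bercot, N. and Bouchaud, J.-P. (2013). Critical reflexivity in financial markets: a Hawkes process analysis. \emph{Eur. Phys. J. B} 86.
\bibitem{HO} Hawkes, A.G. and Oakes, D. (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11.
\bibitem{HMa} Herrera-Mar\'in, M. (2026). Minimax and adaptive inference for branching ratios under long memory. arXiv:2609.38267.
\bibitem{HMb} Herrera-Mar\'in, M. (2026). Learning the exogenous rate but not the distance to criticality in nearly unstable heavy-tailed Hawkes processes. arXiv:2609.38268.
\bibitem{JS} Jacod, J. and Shiryaev, A.N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem{JR} Jaisson, T. and Rosenbaum, M. (2015). Limit theorems for nearly unstable Hawkes processes. \emph{Ann. Appl. Probab.} 25.
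\bibitem{Lo} Lockhart, R. (1982). On the non-existence of consistent estimates in Galton--Watson processes. \emph{J. Appl. Probab.} 19.
\bibitem{M17} Mammen, E. (2017). Nonparametric estimation of locally stationary Hawkes processes. arXiv preprint.
\bibitem{MM} Mammen, E. and M\"uller, M. (2023). Nonparametric estimation of locally stationary Hawkes processes. \emph{Bernoulli} 29.
\bibitem{RBS} Reynaud-Bouret, P. and Schbath, S. (2010). Adaptive estimation for Hawkes processes; application to genome analysis. \emph{Ann. Statist.} 38.
\bibitem{RSS} Roueff, F. and von Sachs, R. (2019). Time-frequency analysis of locally stationary Hawkes processes. \emph{Bernoulli} 25.
\bibitem{SSW} Sims, C.A., Stock, J.H. and Watson, M.W. (1990). Inference in linear time series models with some unit roots. \emph{Econometrica} 58.
\bibitem{So} Sornette, D. (2026). Transient supercriticality in Hawkes processes: detection, identifiability, and apparent criticality. arXiv:2610.35159.
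\bibitem{WL} Wallinga, J. and Lipsitch, M. (2007). How generation intervals shape the relationship between growth rates and reproductive numbers. \emph{Proc. R. Soc. B} 274.
\end{thebibliography}

\end{document}
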